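\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\na}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EXT}{\mathit{EXT}}
\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\head}[1]{\vskip6pt{\footnotesize #1}\quad}
\newcommand{\step}[1]{\vskip6pt{\bf #1}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A value for non-differentiable games\\ in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a value, in the sense of Aumann and Shapley, for non-differentiable games that depend on infinitely many measures. Its domain contains every Lipschitz function of a Banach space valued measure with a Bochner density, and every market game whose core obeys a uniform law of large numbers. It thus covers markets with a continuum of commodities or types. The domain strictly includes the space of Neyman (2001). On market games the value selects a point of the core, and for finite-dimensional cores it is given by the formula of Mertens (1988). The construction perturbs coalitions by players who are sampled from a reference measure. We remove the dependence on that measure by means of completely mixed nets, an idea that Flesch, Kops, Vermeulen and Zseleva (2025) used to define perfect equilibrium. In a market for skills, the resulting wage schedule is the arcsine distribution function.
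\end{abstract}

\section{Introduction}

The value of Aumann and Shapley (1974) carries the Shapley value over to games with a continuum of players. It is a linear, symmetric, positive and efficient rule for dividing the worth of the grand coalition. In a smooth game, it pays each player his average marginal contribution to the coalitions that are perfect samples of the population. When the game has a kink at these coalitions, marginal contributions are ambiguous, and it is unclear whether any rule satisfies the axioms. The general existence theorems for this case concern games that are built from finitely many measures. This paper proves existence for games that depend on infinitely many.
\vskip6pt

Such games arise whenever a market has a continuum of commodities or types and prices are not unique. The assignment market (Gretsky, Ostroy and Zame, 1992) is a standard example. Its core can have infinite dimension. A value has to choose one payoff in every such market, additively across markets, and without regard to the names of the traders.

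\head{EARLIER CONTRIBUTIONS.}
Previous work gives up either smoothness or finite dimension. Without smoothness, Hart (1977) showed that the asymptotic value of a market game often fails to exist. Hart (1980) obtained an operator that depends on a population measure, and is symmetric under the maps that preserve this measure. Tauman (1981) found a value on a space of glove markets. Mertens (1988a,b) discovered that Cauchy perturbations lead to full symmetry, and obtained a value for markets with a finite-dimensional core. Neyman (2001) proved that there is a value on the closed span of all games $f\circ\mu$ of bounded variation, where $\mu$ is a finite vector of non-atomic probability measures and $f$ is continuous at the images of the empty and the grand coalition.
\vskip6pt

In infinite dimension, Milchtaich (1998) studied games $f\circ m$ in which the non-atomic measure $m$ takes values in a Banach space. He showed that the classical value applies when $f$ is weakly continuously differentiable. To our knowledge, existence has remained open when both restrictions are dropped.\footnote{We do not know of a place where this question is printed as a formal conjecture. The operator of Mertens (1988a) has an implicitly defined domain, which contains some infinite-dimensional games. We know of no theorem that places either class of Section \ref{sec:classes} in it, and we do not claim that our domain contains his.} One obstacle is that the Cauchy perturbation can then be infinitely large (Example A).

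\head{HALLMARKS AND RESULTS.}
The first two items describe the method, and the other three the results.

\step{[1] Carriers and nets.}
Flesch, Kops, Vermeulen and Zseleva (2025) call the collection of all sets of positive measure the carrier of a measure. No carrier is maximal, so they replace a single tremble by a net of trembles that eventually includes every carrier. Existence then follows from compactness, because finitely many trembles can be mixed into one. We apply their idea to population measures. No measure is suitable for all games and all renamings of the players. But by mixing we find one that is suitable for any finite number of them (Thm \ref{thm:main}).

\step{[2] Dirac perturbations.}
For a given population measure, we sample finitely many players and give each a random positive or negative weight. The weights follow the jump law of a Cauchy process, with the small jumps cut off. A bounded change of the population measure only moves the cut-off. A law of large numbers makes this effect vanish, even when the perturbation itself diverges (Lemma \ref{lem:change}).

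\step{[3] Vector measure games.}
The value exists for all Lipschitz functions of measures with a Bochner density. The Banach space is arbitrary, and the measure may have infinitely many atoms. The game may also depend discontinuously on finitely many non-atomic measures (Thm \ref{thm:vector}).

\step{[4] Market games.}
The same value exists for all market games whose core is spanned by a Glivenko--Cantelli family, and it lies in the core (Thm \ref{thm:market}). Example B computes it for a market with an infinite-dimensional core.

\step{[5] Relation to earlier values.}
The value agrees with the diagonal formula and with the formula of Mertens for markets (Thm \ref{thm:agree}). Its domain contains the space of Neyman (2001) and is strictly larger (Thm \ref{thm:larger}).

\head{SETUP OF THE PAPER.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:def} defines the operator, and Section \ref{sec:examples} explains its ingredients by examples. Section \ref{sec:exist} proves that it is a value. Section \ref{sec:classes} treats the two classes of games, and Section \ref{sec:earlier} makes the comparison with earlier values. Section \ref{sec:concl} sums up. Two routine lemmas are proved in the Appendix.

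\head{RELATED LITERATURE.}
Neyman (2002) surveys the field, and Edhan (2012) compares the values of Mertens and Neyman. For functions of a single measure, Neyman (1988) allows jumps together with infinitely many atoms, and Mertens and Neyman (2003) allow finite additivity and unbounded variation. Our results do not include theirs. Monderer and Ruckle (1990) study operators that satisfy a weakened symmetry axiom.
\vskip6pt

Several of our tools are borrowed. The derivative in Section \ref{sec:derivative}, and the plan of averaging it over Cauchy perturbations, are due to Mertens (1980, 1988a). The extension on which it rests combines that of Aumann and Shapley with that of Owen (1972). Generalized limits are used in Neyman (2001). The change of variables in Lemma \ref{lem:change} is the invariance behind the Maharam extension, whose role for stable processes is explained in Roy (2012).

\section{Preliminaries}\label{sec:prelim}

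This section recalls the notion of a value, and collects the facts from probability theory that we use.

\head{GAMES AND VALUES}
The set of players is $I=[0,1]$, and $\C$ is the collection of its Borel subsets, called coalitions. Any uncountable standard Borel space would serve equally well. A game is a function $v\colon\C\to\re$ with $v(\emptyset)=0$. It is monotone if $S\subseteq T$ implies $v(S)\le v(T)$. Its norm $\|v\|$ is the supremum of $\sum_j|v(S_j)-v(S_{j-1})|$ over all chains $S_0\subseteq\dots\subseteq S_k$. The games of finite norm form the Banach space $BV$. Its finitely additive, countably additive, and non-atomic countably additive members form the closed subspaces $FA\supseteq M\supseteq NA$. We write $M^+$ for the set of non-negative, non-zero elements of $M$. The core of $v$ consists of all $\nu\in FA$ with $\nu\ge v$ and $\nu(I)=v(I)$.
\vskip6pt

An automorphism is a Borel bijection $\theta$ of $I$ with a Borel inverse. It acts on games by $(\theta_*v)(S)=v(\theta S)$. A subspace of $BV$ is symmetric if every $\theta_*$ maps it into itself.

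\begin{definition}[\textbf{value}]
A \emph{value} on a symmetric subspace $Q$ of $BV$ is a linear map $\varphi\colon Q\to FA$ such that, for all $v\in Q$,
\begin{itemize}
\item[{[1]}] (efficiency) $\varphi v(I)=v(I)$,
\item[{[2]}] (positivity) $\varphi v\ge0$ if $v$ is monotone, and
\item[{[3]}] (symmetry) $\varphi(\theta_*v)=\theta_*(\varphi v)$ for every automorphism $\theta$.
\end{itemize}
\end{definition}

Let $B$ be the space of bounded Borel functions on $I$ with the supremum norm, and let $B_1$ consist of those with values in $[0,1]$. We write $\nu(\chi)=\int\chi\,d\nu$. The symbol $\Lim$ denotes the limit of a bounded sequence along one fixed free ultrafilter on $\na$.

\head{FAMILIES OF MEASURES}
A \emph{family} is a bounded sequence $m=(m_k)_{k\in\na}$ in $M$. Thus $m(\chi)=(m_k(\chi))_k$ lies in $\ell^\infty$. A \emph{density} of $m$ with respect to $\lambda\in M^+$ is a map $F\colon I\to\ell^\infty$ with Borel coordinates $F_k=dm_k/d\lambda$ and with $\int\|F\|\,d\lambda<\infty$. Expectations in $\ell^\infty$ are taken coordinate by coordinate.
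\vskip6pt

The family is \emph{Glivenko--Cantelli} if it has a density $F$ with respect to a probability measure $\rho$ such that, for independent draws $x_1,x_2,\ldots$ from $\rho$,
$$
\E\,\Bigl\|\frac1n\sum_{j=1}^nF(x_j)-m(I)\Bigr\|\to0 .
$$
The family is \emph{representable} if it has a density with separable range. Such a density is Bochner integrable, hence a limit in mean of simple functions. It follows that representable families are Glivenko--Cantelli. Densities with respect to different measures differ by a scalar factor, so all densities of a representable family can, and will, be chosen with separable range.

\head{THREE TOOLS}
Throughout, $\veps_1,\veps_2,\ldots$ are fair random signs, independent of each other and of everything else.
\begin{itemize}
\item[{[T1]}] For a finite set $P\subseteq NA$ and $\chi_0\le\dots\le\chi_k$ in $B_1$, there are coalitions $T_0\subseteq\dots\subseteq T_k$ with $\nu(T_j)=\nu(\chi_j)$ for all $j$ and all $\nu\in P$ (Dvoretzky, Wald and Wolfowitz, 1951).
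\item[{[T2]}] For finitely many vectors $z_j$ in a normed space and numbers $|b_j|\le\beta$, we have $\E\|\sum\veps_jb_jz_j\|\le\beta\,\E\|\sum\veps_jz_j\|$ (the contraction principle, see Ledoux and Talagrand, 1991).
\item[{[T3]}] A Poisson process with a finite intensity measure consists of a Poisson number of independent points. The mean of this number is the total mass, and the law of each point is the normalized intensity. Superposition, restriction, independent thinning and measurable maps produce Poisson processes with the corresponding intensities (Kingman, 1993).
\end{itemize}

We say that $\lambda\in M^+$ \emph{controls} the family $m$ if $m$ has a density $F$ with respect to $\lambda$, and
$$
r_\lambda(\sigma):=\frac1\sigma\,\E\,\Bigl\|\sum_j\veps_jF(x_j)\Bigr\|\to0\quad\text{as }\sigma\to\infty,
$$
where $(x_j)$ is a Poisson process with intensity $\sigma\lambda$. The next lemma is proved in Appendix A.

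\begin{lemma}\label{lem:control}
Let $m$ be a Glivenko--Cantelli family.
\begin{itemize}
\item[{\rm[1]}] Some $\lambda\in M^+$ controls $m$.
\item[{\rm[2]}] If $\lambda$ controls $m$ and $\lambda'\ge c\lambda$ for some $c>0$, then $\lambda'$ controls $m$.
\item[{\rm[3]}] Let $\lambda$ control $m$, with density $F$. Let $(x_j,c_j)$ be a Poisson process with intensity $\sigma\lambda\otimes\eta$, where $\eta$ is a probability measure on $\re$. Let $b$ be a Borel function with $|b|\le C/\sigma$, and put $Y=\sum_jb(x_j,c_j)F(x_j)$. Then $\E\|Y-\E Y\|\le2C\,r_\lambda(2\sigma)$.
\end{itemize}
\end{lemma}

\section{The sampling operator}\label{sec:def}

This section defines our candidate for a value. We first extend games to fractional coalitions and differentiate them. We then define the operator, and derive a formula for it on the games of interest.

\subsection{Extension and derivative}\label{sec:derivative}

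A \emph{test} is a pair $(P,J)$ of finite sets $P\subseteq NA$ and $J\subseteq I$. A random coalition $S$, taking finitely many values, \emph{matches} $\chi\in B_1$ on this test if two conditions hold. First, $\nu(S)=\nu(\chi)$ surely, for all $\nu\in P$. Second, the events $\{x\in S\}$ for $x\in J$ are independent and have probabilities $\chi(x)$. By [T1], such a random coalition always exists.
\vskip6pt

A game $v\in BV$ belongs to $\EXT$ if for every $\chi\in B_1$ there is a number $\bar v(\chi)$ with the following property. For every $\delta>0$ there is a test such that $|\E v(S)-\bar v(\chi)|\le\delta$ for all $S$ that match $\chi$ on it. For general $\chi\in B$ we put $\bar v(\chi)=\bar v(\max\{0,\min\{1,\chi\}\})$. The \emph{derivative} of $v$ is defined by
$$
D_\tau v(\chi)=\frac1\tau\int_{\re}\bigl[\bar v(s+\tau\chi)-\bar v(s)\bigr]\,ds,
\qquad Dv(\chi)=\Lim_nD_{1/n}v(\chi).
$$
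Appendix B verifies its basic properties.

\begin{lemma}\label{lem:D}
The set $\EXT$ is a closed symmetric subspace of $BV$. On it, $Dv$ is well defined and linear in $v$. For $\chi,\chi'\in B$ and $c\in\re$ the following hold.
\begin{itemize}
\item[{\rm[1]}] $Dv(0)=0$ and $Dv(\chi+c)=Dv(\chi)+c\,v(I)$.
\item[{\rm[2]}] If $\chi\le\chi'\le\chi+c$, then $|Dv(\chi')-Dv(\chi)|+|Dv(\chi+c)-Dv(\chi')|\le c\|v\|$.
\item[{\rm[3]}] $|Dv(\chi)-Dv(\chi')|\le3\|v\|\,\|\chi-\chi'\|$.
\item[{\rm[4]}] If $v$ is monotone and $\chi\le\chi'$, then $Dv(\chi)\le Dv(\chi')$.
\item[{\rm[5]}] $D(\theta_*v)(\chi)=Dv(\chi\circ\theta^{-1})$ for every automorphism $\theta$.
\end{itemize}
\end{lemma}

\subsection{A definition of the sampling operator}

{\bf Perturbation.} Take a reference measure $\lambda\in M^+$ and $t\in\na$. Let $(x_j,c_j)$ be a Poisson process on $I\times\re$ with the finite intensity
\begin{equation}\label{eq:intensity}
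\lambda(dx)\,\frac{dc}{2c^2}\quad\text{on }\{|c|\ge1/t\}.
\end{equation}
We think of $x_j$ as a sampled player and of $c_j$ as his weight. Let $\Pi_n$ be the partition of $I$ into $2^n$ dyadic intervals, and let $\Pi_n(x)$ be the cell that contains $x$. Spreading each weight over its cell gives the random function
$$
\chi_{t,n}=\sum_jc_j\,\frac{\id_{\Pi_n(x_j)}}{\lambda(\Pi_n(x_j))}\in B .
$$
For $v\in\EXT$ and $A\in\C$ define, with $R$ ranging over $\na$,
\begin{align*}
\varphi^\lambda_{R,t}v(A)&=\Lim_n\ \E\bigl[Dv(R\chi_{t,n}+\id_A)-Dv(R\chi_{t,n})\bigr],\\
\varphi^\lambda v(A)&=\Lim_R\ \Lim_t\ \varphi^\lambda_{R,t}v(A).
\end{align*}
By Lemma \ref{lem:D}, the integrand is measurable and bounded in absolute value by $\|v\|$.

\step{Completely mixed net.}
Two measures $\lambda,\lambda'\in M^+$ are \emph{comparable} if $K^{-1}\lambda\le\lambda'\le K\lambda$ for some $K\ge1$. A net $(\lambda_\alpha)$ in $M^+$ is \emph{completely mixed} if, for every $\lambda_0\in M^+$, eventually $\lambda_\alpha\ge\lambda_0$. In particular its carriers eventually include any given carrier, as Flesch et al.\ (2025) require. The net is \emph{adapted} if, for every automorphism $\theta$, eventually $\theta_*\lambda_\alpha$ and $\lambda_\alpha$ are comparable.

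\begin{definition}[\textbf{sampling operator}]
A map $\varphi$ that assigns a set function to every game in $\EXT$ is a \emph{sampling operator} if there is a completely mixed and adapted net $(\lambda_\alpha)$ with $\varphi^{\lambda_\alpha}v(A)\to\varphi v(A)$ for all $v\in\EXT$ and $A\in\C$.
\end{definition}

\subsection{A formula for regular games}

\begin{definition}[\textbf{regular game}]\label{def:regular}
A game $v\in\EXT$ is \emph{regular} if $Dv(\chi)=g(m(\chi))$ for all $\chi\in B$, where either
\begin{itemize}
\item[{[1]}] $m$ is a representable family and $g\colon\ell^\infty\to\re$ is Lipschitz, or
\item[{[2]}] $m$ is a Glivenko--Cantelli family and $g(z)=\inf_kz_k$.
\end{itemize}
We call $(m,g)$ a \emph{representation} of $v$, and write $L$ for the Lipschitz constant of $g$. The closed linear span of the regular games is denoted by $Q$.
\end{definition}

For regular games the partitions disappear, and the perturbation acts as a sum of Dirac measures.

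\begin{lemma}\label{lem:formula}
Let $(m,g)$ be a representation of $v$, and let $\lambda$ control $m$ with density $F$. Put $Z_t=\sum_jc_jF(x_j)$, where the sum runs over the process \eqref{eq:intensity}. Then
\begin{equation}\label{eq:formula}
\varphi^\lambda_{R,t}v(A)=\E\bigl[g(RZ_t+m(A))-g(RZ_t)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $F^n$ be the average of $F$ over the cells of $\Pi_n$. Then $m(\chi_{t,n})=\sum_jc_jF^n(x_j)$. Fix $y\in\ell^\infty$ and put
$$
G_n=g(R\,m(\chi_{t,n})+y),\qquad G=g(RZ_t+y).
$$
The variable $G$ is measurable, by separability in case [1] and as a countable infimum in case [2]. All integrands involved are bounded by $L\|m(A)\|$. So it suffices to show that $G_n\to G$ in probability. We condition on the number of points and on the weights $c_j$. The $x_j$ are then independent with law $\lambda/\lambda(I)$, and $G$ is integrable.

In case [1], $F$ is Bochner integrable. Hence $\int\|F^n-F\|\,d\lambda\to0$, and the claim follows because $g$ is Lipschitz.

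In case [2], let $\mathcal F_n$ be generated by the cells $\Pi_n(x_j)$. Each coordinate of $m(\chi_{t,n})$ is the conditional expectation, given $\mathcal F_n$, of the same coordinate of $Z_t$. By martingale convergence in each coordinate, $\limsup G_n\le G$ almost surely. Also $G_n\ge\E[G\mid\mathcal F_n]$, and the right-hand side converges to $G$ almost surely.
\end{proof}

\section{Motivation and examples}\label{sec:examples}

This section explains why the definition needs a cut-off and a net. It then computes the operator in a market with a continuum of types.

\subsection{The role of the cut-off and of the net}

\subsubsection*{Example A.\quad Countably many glove markets}

For $k\ge2$, let $\mu_k$ and $\mu_k'$ be non-negative non-atomic measures of mass $p_k=1/(k\ln^2k)$, all mutually singular. The game $u=\sum_k\min\{\mu_k,\mu_k'\}$ is a Lipschitz function of a measure with values in $\ell^1$. Without a cut-off, the perturbation assigns to $\mu_k$ and $\mu_k'$ the numbers $p_kC_k$ and $p_kC_k'$, for independent Cauchy variables $C_k,C_k'$ of a common scale. The derivative of $u$ at this perturbation would be
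$$
\sum_kp_k\min\{C_k,C_k'\}=\frac12\sum_kp_k(C_k+C_k')-\frac12\sum_kp_k|C_k-C_k'| .
$$
By the three-series theorem, the first series on the right converges almost surely. The second diverges, because $\sum_kp_k\ln(1/p_k)=\infty$. So, for the minimum of two such games, one would have to compare $-\infty$ with $-\infty$.\hfill$\triangleleft$
\vskip6pt

The cut-off keeps the perturbation finite, but it refers to $\lambda$. No single $\lambda$ can serve, since some automorphism moves all of its mass onto an uncountable null set. Nor can a sequence be completely mixed, since there are uncountably many mutually singular non-atomic probability measures. This is why we use nets.

\subsection{An infinite-dimensional core}

\subsubsection*{Example B.\quad A market for skills}

The players form two copies of $[0,1]$. The first consists of the owners of tasks, indexed by difficulty, and the second of workers, indexed by skill. Let $\rho$ be Lebesgue measure on both copies. A worker can complete one task whose difficulty does not exceed his skill, and a completed task is worth 1. For $q\in[0,1]$, let $\nu_q$ be the restriction of $\rho$ to the tasks of difficulty at most $q$ and the workers of skill above $q$. Every productive pair has a member in this set. The worth of a coalition is the tightest of the resulting bounds,
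$$
v(S)=\min_{q\in[0,1]}\nu_q(S).
$$
Each $\nu_q$ has mass 1 and lies in the core.

\step{Claim B.}
{\it The game $v$ is regular. Every sampling operator pays $\frac2\pi\arcsin\sqrt y$ to a worker of skill $y$, and $1-\frac2\pi\arcsin\sqrt x$ to the owner of a task of difficulty $x$.}

\begin{proof}
We have $\|\nu_q-\nu_{q'}\|=2|q-q'|$. Tests that contain $\nu_q$ for all $q$ in a fine grid therefore show that $\bar v(\chi)=\min_q\nu_q(\chi)$ on $B_1$. All $\nu_q$ have mass 1, so $Dv(\chi)=\min_q\nu_q(\chi)$ on $B$. The measures $\nu_q$ with rational $q$ form a family $m$, which is Glivenko--Cantelli by the classical theorem of that name. Hence $v$ is regular.

Let $\lambda$ control $m$, and put $h=d\rho/d\lambda$. Realize the processes \eqref{eq:intensity} for all $t$ as restrictions of one process without cut-off. The points $(x_j,c_jh(x_j))$ with $h(x_j)>0$ have intensity $\rho(dx)\,dc/(2c^2)$. They are the jumps of two independent symmetric Cauchy processes $X_1$ and $X_2$, one for each copy of $[0,1]$. The coordinate $Z_t(q)$ is obtained from
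$$
Z(q)=X_1(q)+X_2(1)-X_2(q)
$$
by omitting, at each $x$, the jumps of absolute size below $h(x)/t$. With probability tending to one, no omitted jump exceeds 1 in absolute size. The other omitted jumps form martingales of total variance $\int\min\{1,h/t\}\,d\rho$, which tends to zero. By Doob's inequality, $Z_t\to Z$ uniformly in $q$, in probability. So \eqref{eq:formula} gives
$$
\Lim_t\varphi^\lambda_{R,t}v(A)=\E\Bigl[\inf_q\bigl(RZ(q)+\nu_q(A)\bigr)-\inf_qRZ(q)\Bigr].
$$
The process $X_1-X_2$ is a symmetric Cauchy process. Almost surely there is a unique time $q^*\in[0,1]$ at which it, or its left limit, equals its infimum over $[0,1]$. This time has the arcsine law, $\Pr(q^*\le y)=\frac2\pi\arcsin\sqrt y$ (Bertoin, 1996, Chapter VI). As $q\mapsto\nu_q(A)$ is continuous, the integrand converges boundedly to $\nu_{q^*}(A)$ as $R\to\infty$. Hence $\varphi^\lambda v=\E\,\nu_{q^*}$, which has the stated density. By Lemma \ref{lem:control}, every completely mixed net eventually controls $m$.
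\end{proof}

\section{Existence}\label{sec:exist}

This section proves the main theorem. Two lemmas first show that $\varphi^\lambda$ is additive on the games that $\lambda$ controls, and that it does not change when $\lambda$ is replaced by a comparable measure.

\begin{lemma}\label{lem:additive}
Let $(m,g)$ be a representation of $v$, and let $\lambda$ control $m$. Then $\varphi^\lambda v$ is finitely additive.
\end{lemma}

\begin{proof}
Take disjoint coalitions $A$ and $A'$. The function $G(z)=g(z+m(A'))-g(z)$ is bounded and Lipschitz. By \eqref{eq:formula},
\begin{equation}\label{eq:defect}
\varphi^\lambda_{R,t}v(A\cup A')-\varphi^\lambda_{R,t}v(A)-\varphi^\lambda_{R,t}v(A')
=\E\,G(RZ_t+m(A))-\E\,G(RZ_t).
\end{equation}
We imitate the shift by $m(A)$ with a few additional points. Put $a=R^{-3/2}$ and $\kappa=2/\ln2$. Take an independent Poisson process with intensity
$$
\frac\kappa R\,\lambda(dx)\,\frac{dc}{2c^2}\quad\text{on }I\times[a,2a],
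$$
and let $Y$ be the sum of $Rc\,\id_A(x)F(x)$ over its points $(x,c)$. Then $\E Y=m(A)$. Lemma \ref{lem:control}[3] applies with $\sigma=\kappa\sqrt R/4$ and $C=\kappa/2$. Thus $\E\|Y-m(A)\|\to0$ as $R\to\infty$.

Now let $t\ge1/a$. The process \eqref{eq:intensity} has a Poisson number of points in $A\times[a,2a]$, with mean $p=\lambda(A)/(4a)$. Adding the new points in this box raises the mean to $p'=(1+\kappa/R)p$. The law of each point in the box is unchanged, and so is the process outside it. For $p>0$, the relative entropy of the two Poisson laws is $p'\ln(p'/p)-(p'-p)\le(p'-p)^2/p$. By Pinsker's inequality, $RZ_t+Y$ and $RZ_t$ can therefore be coupled so that they differ with probability at most
$$
\frac\kappa R\sqrt p=\frac\kappa2\sqrt{\lambda(A)}\,R^{-1/4}.
$$
For $p=0$ this is trivial. Together the two estimates show that \eqref{eq:defect} tends to zero as $R\to\infty$, uniformly in $t\ge R^{3/2}$.
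\end{proof}

\begin{lemma}\label{lem:change}
Let $(m,g)$ be a representation of $v$, and let $\lambda$ control $m$.
\begin{itemize}
\item[{\rm[1]}] If $\lambda'$ is comparable with $\lambda$, then $\varphi^{\lambda'}v=\varphi^\lambda v$.
\item[{\rm[2]}] For every automorphism $\theta$ the game $\theta_*v$ is regular. If $\theta_*\lambda$ is comparable with $\lambda$, then $\varphi^\lambda(\theta_*v)=\theta_*(\varphi^\lambda v)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of {\rm[1]}]
Write $\lambda'=h\lambda$ with $K^{-1}\le h\le K$. By Lemma \ref{lem:control}[2], $\lambda'$ controls $m$. The density is $F/h$, so formula \eqref{eq:formula} for $\lambda'$ involves the sum $Z_t'$ of $c'F(x)/h(x)$ over the points $(x,c')$ of its process. Substitute $c=c'/h(x)$. The intensity becomes
$$
h(x)\lambda(dx)\,\frac{dc'}{2(c')^2}=\lambda(dx)\,\frac{dc}{2c^2}
\quad\text{on }\Bigl\{|c|\ge\frac1{t\,h(x)}\Bigr\}.
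$$
This is \eqref{eq:intensity} with another cut-off. So we can realize $Z_t$ and $Z_t'$ on a single process with intensity $\lambda(dx)\,dc/(2c^2)$ on $\{|c|\ge1/(Kt)\}$. Then $Z_t'-Z_t=\sum_jb(x_j,c_j)F(x_j)$, where
$$
b(x,c)=c\,\bigl(\id_{\{|c|\ge1/(th(x))\}}-\id_{\{|c|\ge1/t\}}\bigr).
$$
The function $b$ is odd in $c$, and $|b|\le K/t$. Hence the sum has mean zero, and Lemma \ref{lem:control}[3] applies with $\sigma=Kt$ and $C=K^2$. We obtain
$$
\bigl|\varphi^{\lambda'}_{R,t}v(A)-\varphi^\lambda_{R,t}v(A)\bigr|
\le2LR\,\E\|Z_t'-Z_t\|\le4LRK^2\,r_\lambda(2Kt).
$$
For each fixed $R$, this tends to zero as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm[2]}]
The family $\theta_*m$ has density $F\circ\theta$ with respect to $\theta_*\lambda$. If points $x_j$ are sampled from $\lambda$, then the points $\theta^{-1}x_j$ are sampled from $\theta_*\lambda$, and they give the same values of the density. The same holds for any other reference measure. So $\theta_*m$ is Glivenko--Cantelli, it is representable if $m$ is, and $\theta_*\lambda$ controls it. By Lemma \ref{lem:D}[5], $(\theta_*m,g)$ is a representation of $\theta_*v$.

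The law of $Z_t$ is unchanged, and $(\theta_*m)(A)=m(\theta A)$. Hence \eqref{eq:formula} yields $\varphi^{\theta_*\lambda}(\theta_*v)=\theta_*(\varphi^\lambda v)$. Now apply [1] to the game $\theta_*v$ and the measures $\theta_*\lambda$ and $\lambda$.
\end{proof}

\begin{theorem}[\textbf{Existence of a value}]\label{thm:main}
The space $Q$ is symmetric, and a sampling operator exists. Every sampling operator is a value of norm 1 on $Q$, and takes values in $M$ there.
\end{theorem}

\begin{proof}
Symmetry of $Q$ follows from Lemma \ref{lem:change}[2]. The rest of the proof has three steps. Step A meets finitely many requirements by mixing. Step B meets all of them by compactness. Step C checks the axioms.

\step{Step A.}
For $\lambda_0\in M^+$ and a finite non-empty set $\Theta$ of automorphisms, let $\Lambda(\lambda_0,\Theta)$ be the set of all $\lambda\ge\lambda_0$ in $M^+$ that are comparable with $\theta_*\lambda$ for every $\theta\in\Theta$. We show that this set is non-empty. Define
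$$
T=\frac1{2|\Theta|}\sum_{\theta\in\Theta}\bigl(\theta_*+(\theta^{-1})_*\bigr),
\qquad\lambda=\sum_{k=0}^\infty2^{-k}\,T^k\lambda_0 .
$$
Then $\lambda\ge\lambda_0$, the mass of $\lambda$ is $2\lambda_0(I)$, and $T\lambda\le2\lambda$. With $K=4|\Theta|$ we get $\theta_*\lambda\le K\lambda$ and $(\theta^{-1})_*\lambda\le K\lambda$ for all $\theta\in\Theta$. Applying $\theta_*$ to the second inequality gives $\lambda\le K\theta_*\lambda$. So $\lambda\in\Lambda(\lambda_0,\Theta)$.

\step{Step B.}
The set $\Lambda(\lambda_0+\lambda_0',\Theta\cup\Theta')$ is contained in both $\Lambda(\lambda_0,\Theta)$ and $\Lambda(\lambda_0',\Theta')$. Thus these sets have the finite intersection property, and the pairs $\alpha=(\lambda_0,\Theta)$ are directed by the coordinatewise order. Choose $\lambda_\alpha\in\Lambda(\alpha)$. This net is completely mixed and adapted, and so is each of its subnets. The operators $\varphi^{\lambda_\alpha}$ lie in the product of the intervals $[-\|v\|,\|v\|]$ over all $(v,A)\in\EXT\times\C$. By Tychonov's theorem a subnet converges. Its limit is a sampling operator.

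\step{Step C.}
Let $\varphi$ be any sampling operator. By Lemma \ref{lem:D}, for fixed $\chi$ the number
$$
d=Dv(\chi+\id_A)-Dv(\chi)
$$
is linear in $v$, equals $v(I)$ when $A=I$, and is non-negative when $v$ is monotone. It also satisfies $|d|+|v(I)-d|\le\|v\|$. These properties survive expectations and limits. So on $\EXT$ the operator $\varphi$ is linear, efficient and positive, and
\begin{equation}\label{eq:norm}
|\varphi v(A)|+|v(I)-\varphi v(A)|\le\|v\| .
\end{equation}

Let $v$ be regular with representation $(m,g)$, and let $\theta$ be an automorphism. Along the net that defines $\varphi$, eventually $\lambda_\alpha$ controls $m$, by Lemma \ref{lem:control}, and is comparable with $\theta_*\lambda_\alpha$. Lemmas \ref{lem:additive} and \ref{lem:change} then show that $\varphi v$ is finitely additive and that $\varphi(\theta_*v)=\theta_*(\varphi v)$. By linearity and \eqref{eq:norm}, both statements extend to all $v\in Q$.

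For $\nu\in FA$ the norm is $\sup_A(|\nu(A)|+|\nu(I\setminus A)|)$. So \eqref{eq:norm} gives $\|\varphi v\|\le\|v\|$ on $Q$, with equality for monotone games. Finally, for regular $v$ formula \eqref{eq:formula} gives $|\varphi v(A)|\le L\|m(A)\|$. As $m$ has a density, $\varphi v$ is countably additive. Since $M$ is closed, this extends to $Q$.
\end{proof}

\section{Two classes of regular games}\label{sec:classes}

This section shows that the vector measure games and market games of the Introduction are regular. By Theorem \ref{thm:main}, one value then applies to the closed span of both classes.

\subsection{Vector measure games}

\begin{definition}[\textbf{vector measure game}]\label{def:vector}
A game $v\in BV$ is a \emph{vector measure game} if $v(S)=f(\mu(S),\xi(S))$, where
\begin{itemize}
\item[{[1]}] $\mu$ is a vector of $d\ge0$ measures in $NA$,
\item[{[2]}] $\xi(S)=\int_SH\,d\rho$, for some $\rho\in M^+$ and some Bochner integrable function $H$ with values in a Banach space $E$,
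\item[{[3]}] $f\colon\mu(\C)\times E\to\re$ satisfies $|f(x,y)-f(x,y')|\le L_0\|y-y'\|$ for a constant $L_0$, and
\item[{[4]}] $f(\cdot,0)$ is continuous at $0$, and $f(\cdot,\xi(I))$ is continuous at $\mu(I)$.
\end{itemize}
\end{definition}

With $\xi=0$ we obtain the games of Neyman (2001). With $d=0$ we obtain all games $f\circ\xi$ with $f$ Lipschitz and $f(0)=0$. Bounded variation is then automatic. If $E$ is reflexive or a separable dual, then every countably additive $E$-valued measure of bounded variation has the form [2] (Diestel and Uhl, 1977).

\begin{theorem}\label{thm:vector}
Every vector measure game is regular.
\end{theorem}

\begin{proof}
Let $x_1,x_2,\ldots$ be the atoms of $\rho$, and put $a_i=\xi(\{x_i\})$. Let $\rho^0$ and $\xi^0$ be the non-atomic parts of $\rho$ and $\xi$.

\step{A.}
Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1]$. We show that $v\in\EXT$ and that, for $\chi\in B_1$,
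\begin{equation}\label{eq:ext}
\bar v(\chi)=\E\,f\Bigl(\mu(\chi),\ \xi^0(\chi)+\sum_ia_i\id_{\{U_i<\chi(x_i)\}}\Bigr).
\end{equation}
Here $\mu(\chi)\in\mu(\C)$ by [T1]. Given $\delta>0$, take a simple function $H'=\sum_re_r\id_{C_r}$ with $\int\|H-H'\|\,d\rho\le\delta$, and take $n$ with $\sum_{i>n}\|a_i\|\le\delta$. Let $P$ consist of the components of $\mu$ and the restrictions of $\rho^0$ to the sets $C_r$. Let $J=\{x_1,\ldots,x_n\}$. Suppose that $S$ matches $\chi$ on $(P,J)$. Then $\mu(S)=\mu(\chi)$ and $\|\xi^0(S)-\xi^0(\chi)\|\le\delta$, and the first $n$ atoms belong to $S$ with the same joint law as in \eqref{eq:ext}. So $\E v(S)$ is within $2L_0\delta$ of the right-hand side of \eqref{eq:ext}.

\step{B.}
Put $p(\chi)=\|\xi^0(\chi)\|+\sum_i\|a_i\|\,|\chi(x_i)|$. By \eqref{eq:ext}, for $\chi,\chi'\in B_1$ with $\mu(\chi)=\mu(\chi')$ we have $|\bar v(\chi)-\bar v(\chi')|\le L_0p(\chi-\chi')$. By [3] and [4], $\bar v$ is continuous in the supremum norm at the constants $0$ and $1$.

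Now take $\chi,\chi'\in B$ of norm at most $b$, with $\mu(\chi)=\mu(\chi')$. Consider $|\bar v(s+\tau\chi)-\bar v(s+\tau\chi')|$ for small $\tau$. For $s\in[\tau b,1-\tau b]$ it is at most $\tau L_0p(\chi-\chi')$. For $s\notin[-\tau b,1+\tau b]$ it is zero. The remaining $s$ form a set of length $4\tau b$, on which it tends to zero uniformly as $\tau\to0$. Hence
\begin{equation}\label{eq:lip}
|Dv(\chi)-Dv(\chi')|\le L_0\,p(\chi-\chi').
\end{equation}

\step{C.}
Take arbitrary $\chi,\chi'\in B$. The map $\mu\colon B\to\mu(B)$ has finite rank, so it has a bounded linear right inverse. Let $\psi$ be the image of $\mu(\chi-\chi')$ under it. Then $\mu(\chi-\psi)=\mu(\chi')$. By Lemma \ref{lem:D}[3] and \eqref{eq:lip},
\begin{align*}
|Dv(\chi)-Dv(\chi')|&\le3\|v\|\,\|\psi\|+L_0\,p(\psi)+L_0\,p(\chi-\chi')\\
&\le L\bigl(|\mu(\chi-\chi')|+p(\chi-\chi')\bigr)
\end{align*}
for a constant $L$. So $Dv$ is a Lipschitz function of
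$$
m(\chi)=\bigl(\mu(\chi),\ \xi^0(\chi),\ (\|a_i\|\chi(x_i))_i\bigr)\in\re^d\oplus E\oplus\ell^1 .
$$
This map is integration against a Bochner density, whose values may be taken in a separable closed subspace. Embedding that subspace isometrically in $\ell^\infty$ turns $m$ into a representable family. A real Lipschitz function on $m(B)$ extends to a Lipschitz function $g$ on $\ell^\infty$. This gives case [1] of Definition \ref{def:regular}.
\end{proof}

\begin{example}
\emph{Markets with a compact set of prices.}
Let $\Omega$ be a compact metric space of price systems, and let $u(x,\omega)$ be the indirect utility of trader $x$ at prices $\omega$. Suppose that $u$ is Borel in $x$ and continuous in $\omega$, and that $\max_\omega|u(x,\omega)|$ is $\rho$-integrable. Then
$$
v(S)=\min_{\omega\in\Omega}\int_Su(x,\omega)\,\rho(dx)
$$
is a vector measure game, with $E=C(\Omega)$ and $f=\min$. Large traders are allowed. By duality, assignment markets with compact metric type spaces and a continuous surplus have this form. There $\Omega$ consists of the non-negative payoff functions that cover the surplus of every pair, and share its bound and its modulus of continuity.\hfill$\triangleleft$
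\end{example}

\subsection{Market games}

\begin{definition}[\textbf{market game}]
A monotone game $v\in\EXT$ is a \emph{market game} if $\bar v(a\chi)=a\bar v(\chi)$ and $\bar v(\chi+\chi')\ge\bar v(\chi)+\bar v(\chi')$, whenever $a\in[0,1]$ and $\chi,\chi',\chi+\chi'\in B_1$.
\end{definition}

These are the usual conditions of homogeneity and superadditivity (cf.\ Hart, 1977). We say that a family $m$ \emph{spans} the core if the core is the closure, under setwise convergence, of the convex hull of the $m_k$. The Glivenko--Cantelli condition then says that a large random sample of traders estimates total payoff well, uniformly over these core payoffs. Unlike Definition \ref{def:vector}, it admits payoffs that jump at a variable threshold, as in Example B.

\begin{theorem}\label{thm:market}
Let $v$ be a market game. If a Glivenko--Cantelli family spans its core, then $v$ is regular. If $v\in Q$, then $\varphi v$ lies in the core of $v$ for every sampling operator $\varphi$.
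\end{theorem}

\begin{proof}
{\bf A.}\quad Extend $\bar v$ from $B_1$ by homogeneity to a monotone superadditive function $V$ on the non-negative functions in $B$. For $\chi\in B$, the expression $V(s+\chi)-s\,v(I)$ is non-decreasing in $s$ wherever it is defined, and bounded in absolute value by $\|\chi\|v(I)$. Let $w(\chi)$ be its limit as $s\to\infty$. Then $w$ is superadditive and positively homogeneous, $w(\pm1)=\pm v(I)$, and $w\ge V$ on non-negative functions.

By monotonicity, the quotient $[\bar v(s+\tau\chi)-\bar v(s)]/\tau$ is bounded in absolute value by $\|\chi\|v(I)$. It vanishes when $s$ is more than $\tau\|\chi\|$ away from $[0,1]$. For $s\in(0,1)$ and small $\tau$ it equals $V(s/\tau+\chi)-(s/\tau)v(I)$. By bounded convergence, $Dv=w$.

\step{B.}
Let $m$ span the core, and fix $\chi\in B$. By the Hahn--Banach theorem there is a linear functional $\nu\ge w$ with $\nu(\chi)=w(\chi)$. It is positive, so it is the integral with respect to an element of $FA$. Moreover $\nu(1)=v(I)$ and $\nu(\id_S)\ge V(\id_S)=v(S)$. Thus $\nu$ lies in the core, and so $w(\chi)\ge\inf_km_k(\chi)$.

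Conversely, each $m_k$ lies in the core. By \eqref{eq:ext} its extension is the integral. So $m_k\ge v$ implies $m_k\ge V$ on non-negative functions. As $m_k(I)=v(I)$, we get $m_k\ge w$. Hence $Dv(\chi)=\inf_km_k(\chi)$, which is case [2] of Definition \ref{def:regular}.

\step{C.}
By part A, $Dv(\chi+\id_A)-Dv(\chi)\ge Dv(\id_A)\ge v(A)$ for every $\chi$. So $\varphi v(A)\ge v(A)$. For $v\in Q$, additivity and efficiency hold by Theorem \ref{thm:main}.
\end{proof}

\section{Relations to earlier values}\label{sec:earlier}

This section first identifies the value on games for which a formula is known. It then compares domains.

\begin{theorem}\label{thm:agree}
Let $\varphi$ be a sampling operator.
\begin{itemize}
\item[{\rm[1]}] If $Dv$ is linear on $B$, then $\varphi v(A)=Dv(\id_A)$.
\item[{\rm[2]}] Let $v$ be a market game whose core has a finite-dimensional linear span $W\subseteq M$. Let $Z$ be a random linear functional on $W$ with $\E e^{iZ(\nu)}=e^{-\|\nu\|}$. Then $v$ is regular, $Z$ almost surely has a unique minimizer $\nu^*$ over the core, and $\varphi v=\E\,\nu^*$.
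\end{itemize}
\end{theorem}

Item [1] is the diagonal formula, and item [2] is the formula of Mertens (1988b).

\begin{proof}
Item [1] is immediate from the definition. For [2], a dense sequence in the core is a representable family $m$, so Theorem \ref{thm:market} applies. Let $\lambda$ control $m$. We may regard $Z_t$ as the random functional $\nu\mapsto\sum_jc_j\frac{d\nu}{d\lambda}(x_j)$ on $W$. Its characteristic function is
$$
\exp\Bigl(-\int_I\int_{1/t}^\infty\frac{1-\cos(c\,d\nu/d\lambda)}{c^2}\,dc\,d\lambda\Bigr),
$$
which tends to $\exp(-\frac\pi2\|\nu\|)$. So $Z_t$ converges in law to $\frac\pi2Z$. The characteristic function of $Z$ is integrable, so $Z$ has a Lebesgue density.

The concave function $z\mapsto\min\{z(\nu)\mid\nu\text{ in the core}\}$ is homogeneous, Lipschitz, and differentiable almost everywhere. Where it is differentiable, the minimizer is unique and equals the gradient. Letting first $t$ and then $R$ tend to infinity in \eqref{eq:formula} gives $\varphi^\lambda v(A)=\E\,\nu^*(A)$. This does not depend on $\lambda$.
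\end{proof}

\begin{theorem}\label{thm:larger}
Let $Q_0$ be the closed span of the games of Neyman {\rm(2001)} and the market games in Theorem \ref{thm:agree}{\rm[2]}. Then $Q_0\subseteq Q$. The game of Example B lies in $Q$, at distance at least $\frac16$ from $Q_0$.
\end{theorem}

\begin{proof}
The inclusion follows from Theorems \ref{thm:vector} and \ref{thm:agree}. Let $v$ be the game of Example B, and let $u$ be a finite linear combination of generators of $Q_0$. By the proofs of Theorems \ref{thm:vector} and \ref{thm:market}, $Du(\chi)$ depends only on $\mu(\chi)$, for some finite vector $\mu$ of measures. Let $A$ be the set of all task owners, so that $\nu_q(A)=q$. Write $\Delta(\chi)=Dv(\chi+\id_A)-Dv(\chi)$. If $\mu(\chi)=0$, then Lemma \ref{lem:D}[2], applied to $v-u$, gives
\begin{equation}\label{eq:distance}
|\Delta(\chi)-Du(\id_A)|\le\|v-u\| .
\end{equation}

There is a step function $\chi$, supported on the tasks in $(0,\frac13)$ and not almost everywhere zero, with $\mu(\chi)=0$ and $\rho(\chi)=0$. Then $q\mapsto\nu_q(\chi)$ vanishes outside $(0,\frac13)$, but not identically. After multiplying $\chi$ by a suitable real number, its minimum is $-1$. The minimum is attained at some $q<\frac13$, so $\Delta(\chi)\le\frac13$.

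The same construction on $(\frac23,1)$ yields $\chi'$ with $\nu_q(\chi')+q\ge-\frac13$ for all $q$. So $\Delta(\chi')\ge\frac23$. Now \eqref{eq:distance} implies $2\|v-u\|\ge\frac13$.
\end{proof}

\section{Summary and conclusion}\label{sec:concl}

This paper showed that a value exists on a large space of games that are neither smooth nor finite-dimensional. Each reference measure yields an operator that is additive on the games it controls, and symmetric on them under the automorphisms that distort it by a bounded factor. Mixing meets any finite list of such requirements, and a completely mixed net meets them all.
\vskip6pt

A uniform law of large numbers takes the place of finite dimension. Our results make no claim about market games in general when the core violates this law. They also do not cover discontinuous functions of measures with infinitely many atoms. Finally, we have not proved uniqueness. All sampling operators agree on the games of Example B and Theorem \ref{thm:agree}, but we do not know whether they agree on all of $Q$.

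\section*{Appendix A.\quad Proof of Lemma \ref{lem:control}}

{\bf [1]}\quad Take $\rho$ and $F$ as in the definition of a Glivenko--Cantelli family. Comparison with an independent copy of the sample gives the usual symmetrization bound
$$
a_n:=\E\,\Bigl\|\sum_{j\le n}\veps_jF(x_j)\Bigr\|
\le2\,\E\,\Bigl\|\sum_{j\le n}\bigl(F(x_j)-m(I)\bigr)\Bigr\|+\sqrt n\,\|m(I)\| .
$$
So for each $\delta>0$ there is $C_\delta$ with $a_n\le\delta n+C_\delta$ for all $n$. Averaging over a Poisson number of points gives $r_\rho(\sigma)\le\delta+C_\delta/\sigma$.

\step{[2]}
Since $r_{c\lambda}(\sigma)=r_\lambda(c\sigma)$, we may assume that $c=1$. Put $h=d\lambda/d\lambda'$, with values in $[0,1]$. The density of $m$ with respect to $\lambda'$ is $hF$. Take a Poisson process with intensity $\sigma\lambda'$, and retain each point $x_j$ with probability $h(x_j)$. The retained points have intensity $\sigma\lambda$. Given all points and signs, the expected sum of $\veps_jF(x_j)$ over the retained points is $\sum_j\veps_jh(x_j)F(x_j)$. By Jensen's inequality, $r_{\lambda'}\le r_\lambda$.

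\step{[3]}
Let $Y'$ be an independent copy of $Y$. Then $\E\|Y-\E Y\|\le\E\|Y-Y'\|$. By superposition, $Y-Y'$ has the law of $\sum_j\veps_jb(x_j,c_j)F(x_j)$ for a process with intensity $2\sigma\lambda\otimes\eta$. By [T2], applied conditionally on the points, its expected norm is at most $(C/\sigma)\cdot2\sigma\,r_\lambda(2\sigma)$.\hfill\qed

\section*{Appendix B.\quad Proof of Lemma \ref{lem:D}}

A random coalition that matches $\chi$ on the union of two tests matches it on both. So $\bar v$ is unique and linear in $v$. The constant coalition $S$ matches $\id_S$, so $\bar v(\id_S)=v(S)$. Since $|\E v(S)-\E u(S)|\le\|v-u\|$, the space $\EXT$ is closed. Further, $S$ matches $\chi$ on $(\theta_*P,\theta^{-1}J)$ precisely when $\theta S$ matches $\chi\circ\theta^{-1}$ on $(P,J)$. Hence $\EXT$ is symmetric, and $\overline{\theta_*v}(\chi)=\bar v(\chi\circ\theta^{-1})$.
\vskip6pt

Take $\chi_0\le\dots\le\chi_k$ in $B_1$ and a test $(P,J)$. Choose $T_j$ by [T1], and independent uniform variables $U_x$ for $x\in J$. The random coalitions
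$$
S_j=(T_j\setminus J)\cup\{x\in J\mid U_x<\chi_j(x)\}
$$
are nested, and $S_j$ matches $\chi_j$. It follows that $\bar v$ is monotone if $v$ is, and that
\begin{equation}\label{eq:chain}
\sum_j|\bar v(\chi_j)-\bar v(\chi_{j-1})|\le\|v\| .
\end{equation}
Truncation preserves order, so both facts hold on $B$. Thus $s\mapsto\bar v(s+\tau\chi)$ has bounded variation. It equals $0$ near $-\infty$ and $v(I)$ near $+\infty$. Hence $D_\tau v$ is well defined and satisfies [1], [4] and [5].
\vskip6pt

For [2], let $c>0$ and write $s_k=s+k\tau c$. The left-hand side of [2] for $D_\tau v$ is at most
$$
\frac1\tau\int_0^{\tau c}\sum_{k\in\mathbb Z}
\Bigl(|\bar v(s_k+\tau\chi')-\bar v(s_k+\tau\chi)|+|\bar v(s_{k+1}+\tau\chi)-\bar v(s_k+\tau\chi')|\Bigr)\,ds .
$$
The sum runs along a chain, so \eqref{eq:chain} bounds this expression by $c\|v\|$.
\vskip6pt

For [3], put $c=\|\chi-\chi'\|$. Applying [2] to $\chi-c\le\chi'\le\chi+c$ gives $|D_\tau v(\chi')-D_\tau v(\chi-c)|\le2c\|v\|$. Together with [1], this proves [3] for $D_\tau v$. In particular $D_\tau v(\chi)$ is bounded in $\tau$. So $Dv$ is well defined, and it inherits all five properties.\hfill\qed

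\begin{thebibliography}{99}\small
\bibitem{AS} Aumann, R.J. and Shapley, L.S. (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.
\bibitem{Be} Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.
\bibitem{DU} Diestel, J. and Uhl, J.J. (1977). \emph{Vector Measures}. American Mathematical Society.
\bibitem{DWW} Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Relations among certain ranges of vector measures. \emph{Pacific Journal of Mathematics} 1, 59--74.
\bibitem{Ed} Edhan, O. (2012). Values of nondifferentiable vector measure games. Discussion Paper 602, Center for the Study of Rationality, Hebrew University of Jerusalem.
\bibitem{FKVZ} Flesch, J., Kops, C., Vermeulen, D. and Zseleva, A. (2025). A general definition of perfect equilibrium. arXiv:2511.16367.
\bibitem{GOZ} Gretsky, N.E., Ostroy, J.M. and Zame, W.R. (1992). The nonatomic assignment model. \emph{Economic Theory} 2, 103--127.
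\bibitem{H77} Hart, S. (1977). Values of non-differentiable markets with a continuum of traders. \emph{Journal of Mathematical Economics} 4, 103--116.
\bibitem{H80} Hart, S. (1980). Measure-based values of market games. \emph{Mathematics of Operations Research} 5, 197--228.
\bibitem{Ki} Kingman, J.F.C. (1993). \emph{Poisson Processes}. Oxford University Press.
\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem{M80} Mertens, J.-F. (1980). Values and derivatives. \emph{Mathematics of Operations Research} 5, 523--552.
\bibitem{M88a} Mertens, J.-F. (1988a). The Shapley value in the non differentiable case. \emph{International Journal of Game Theory} 17, 1--65.
\bibitem{M88b} Mertens, J.-F. (1988b). Nondifferentiable TU markets: the value. In A.E. Roth (ed.), \emph{The Shapley Value}. Cambridge University Press.
\bibitem{MN} Mertens, J.-F. and Neyman, A. (2003). A value on $'AN$. \emph{International Journal of Game Theory} 32, 109--120.
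\bibitem{Mi} Milchtaich, I. (1998). Vector measure games based on measures with values in an infinite dimensional vector space. \emph{Games and Economic Behavior} 24, 25--46.
\bibitem{MR} Monderer, D. and Ruckle, W.H. (1990). On the symmetry axiom for values of nonatomic games. \emph{International Journal of Mathematics and Mathematical Sciences} 13, 165--169.
\bibitem{N88} Neyman, A. (1988). Weighted majority games have asymptotic value. \emph{Mathematics of Operations Research} 13, 556--580.
\bibitem{N01} Neyman, A. (2001). Values of non-atomic vector measure games. \emph{Israel Journal of Mathematics} 124, 1--27.
\bibitem{N02} Neyman, A. (2002). Values of games with infinitely many players. In R.J. Aumann and S. Hart (eds.), \emph{Handbook of Game Theory}, vol.\ 3. Elsevier.
\bibitem{Ow} Owen, G. (1972). Multilinear extensions of games. \emph{Management Science} 18, 64--79.
\bibitem{Ro} Roy, E. (2012). Maharam extension and stationary stable processes. \emph{Annals of Probability} 40, 1357--1374.
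\bibitem{Ta} Tauman, Y. (1981). Value on a class of non-differentiable market games. \emph{International Journal of Game Theory} 10, 155--162.
\end{thebibliography}

\end{document}
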